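\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill\rule{2.5mm}{2.5mm}\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent{\bf Remark #1}\ }
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\hat R}
\newcommand{\bq}{\bar q}
\newcommand{\F}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Sol}{\mathcal S}
\newcommand{\vac}{|0\rangle}
\newcommand{\cav}{\langle 0|}
\newcommand{\vv}[1]{v^{(#1)}}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\begin{center}
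{\Large Zero modes of the $SU(n)$ WZNW model at integer level.}\\[3mm]
{\Large Application to the construction of the chiral field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The zero modes of the $SU(n)$ WZNW model obey $\R(p)a_1a_2=a_1a_2\R$. At a
positive integer level the dynamical $R$-matrix has poles on the spectrum of
$p$, and for this reason the canonical quantization of the model has remained
incomplete. We carry it out for all $n$ and all levels. We determine the Fock
module of the zero modes and its finite dimensional irreducible quotient. We
prove the diagonality conjecture of Hadjiivanov and Furlan and obtain the
fusion ring from the two-dimensional zero modes. We then construct the quantum
group covariant chiral field as an operator with constant exchange relations,
and prove that two copies of it yield the correlation functions of the unitary
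model.
\end{abstract}

\section*{Introduction}

Fix integers $n\ge2$ and $k\ge1$ and put
\begin{equation}
h=n+k,\qquad q=e^{i\pi/h},\qquad \bq=q^{-1},\qquad [m]=\frac{q^m-\bq^m}{q-\bq}\,.
\end{equation}
Let $e_1,\dots,e_n$ be the basis of $V=\C^n$. The Drinfeld--Jimbo braid
operator is the symmetric matrix
\begin{equation}\label{R}
\R\,(e_\alpha\otimes e_\beta)=q^{\delta_{\alpha\beta}}\,e_\beta\otimes e_\alpha
+(q-\bq)\,\theta_{\beta\alpha}\,e_\alpha\otimes e_\beta ,
\end{equation}
where $\theta_{\beta\alpha}$ is $1$ for $\beta>\alpha$ and $0$ otherwise. A
weight of $sl(n)$ is an integer vector $\lambda=\sum\lambda_i\vv i$ taken modulo
$\sum\vv i$. We write $p_{ij}=\lambda_i-\lambda_j+j-i$.

The {\em zero modes} are operators $a^i_\alpha$, $1\le i,\alpha\le n$, on a
space graded by weights, such that $a^i_\alpha$ adds $\vv i$ to the weight. They
satisfy $\R(p)a_1a_2=a_1a_2\R$, where $\R(p)$ is the dynamical $R$-matrix of
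\cite{HIOPT} with $\xi_{ij}=[p_{ij}-1]/[p_{ij}]$ and $\alpha_{ij}=1$. Regard
$a^ia^j$ as the map $e_\alpha\otimes e_\beta\mapsto a^i_\alpha a^j_\beta$. With
the denominators cleared, the relations read
\begin{equation}\label{aa}
a^ia^i\,\R=q\,a^ia^i,\qquad
a^ia^j\,\bigl([p_{ij}]\R-q^{p_{ij}}\bigr)=[p_{ij}-1]\,a^ja^i\quad(i\ne j).
\end{equation}
One also imposes the determinant condition
\begin{equation}\label{det}
\det(a):=\frac1{[n]!}\sum{\rm sign}(i_1\dots i_n)\,
a^{i_1}_{\alpha_1}\cdots a^{i_n}_{\alpha_n}\,\varepsilon^{\alpha_1\dots\alpha_n}
=\prod_{i<j}[p_{ij}]=:D(p).
\end{equation}
Here $\varepsilon^{\alpha_1\dots\alpha_n}=q^{-n(n-1)/4}(-q)^{\inv\alpha}$ for a
permutation $\alpha$ with $\inv\alpha$ inversions, so that
$\sum(\varepsilon^\alpha)^2=[n]!$. The {\em Fock module} $\F$ is generated by a
vector $\vac$ of weight $0$, subject only to (\ref{aa}), (\ref{det}) and
\begin{equation}\label{vac}
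a^i_\alpha\vac=0\qquad(i>1).
\end{equation}

\rem{1} These are the relations of \cite{FHT3,HF1,HF2}, with $q$ and $\bq$
interchanged. All submodules below are understood to be graded by weights.
\medskip

The zero modes come from the canonical quantization of the
Wess--Zumino--Novikov--Witten (WZNW) model, begun by Faddeev, Alekseev and
Gaw\c{e}dzki \cite{F,AF,G}. One combines them with vertex operators $u^i(z)$ of
the current algebra into a chiral field
\begin{equation}\label{g}
g(z)=\sum_i u^i(z)\otimes a^i ,
\end{equation}
which should braid with the constant matrix $\R$. Contracting the quantum group
indices of two such fields should give back the local field of the unitary model
\cite{KZ}. On the zero modes this contraction produces the operators
$Q^i_j=\sum_\alpha a^i_\alpha\otimes a^j_\alpha$. Formula (\ref{g}) is well
defined at irrational level; see \cite{CL,FHIOPT}. At integer level, where the
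unitary model exists, both $\R(p)$ and $u^i(z)$ become singular.

For $n=2$ the zero mode problem was solved in \cite{FHT1,DT,FHT2}. For general
$n$, Hadjiivanov, Isaev, Ogievetsky, Pyatov and Todorov \cite{HIOPT} developed
the Hecke algebra technique, computed the quantum determinant, and proposed a
finite dimensional Fock space. The sequel \cite{FHIOPT} determined $\F$ for
generic $q$. It left open the operator realization of the extended chiral model
at integer level. The reduction of the $Q$-algebra to the fusion ring for $n>2$
is recorded as open in \cite[Sec.~6.2.3]{FHT3}. Hadjiivanov and Furlan
\cite{HF1} conjectured that a monomial in the $Q^i_j$ with an off-diagonal
factor annihilates the vacuum, and announced partial results in \cite{HF2}.

On the side of the current algebra, regular bases of four-point solutions of the
Knizhnik--Zamolodchikov (KZ) equation were found in \cite{HST}. The relation
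between KZ monodromy at roots of unity and Specht modules is known from
\cite{GGOR}. For $n=2$, McRae and Yang \cite{MY} identified quantum group
tilting modules with projective modules of the current algebra, which is a
categorical counterpart of the chiral field.

Here we solve these problems for all $n$ and $k$. The module $\F$ contains each
dual Weyl module exactly once (Theorem \ref{fock}). Its irreducible quotient is
finite dimensional and occupies the fundamental alcove, its affine wall and its
mirror image (Theorem \ref{irr}). The diagonality conjecture holds, and the
physical quotient of the vacuum module of the $Q$-algebra is the regular
representation of the fusion ring (Theorem \ref{Q}). Our main result is that the
chiral field exists at every integer level (Theorem \ref{field}) and reproduces
the unitary correlation functions (Theorem \ref{phys}).

Section 1 contains a statement about Hecke algebra modules which replaces the
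representation of \cite{HIOPT} at the poles of $\R(p)$. We apply it to the Fock
module in Sections 2 and 3 and to the $Q$-algebra in Section 4. The chiral field
is constructed in Section 5, and the two-dimensional field is treated in Section
6. The Appendix gives the hypergeometric computation that fixes the
normalization of the vertex operators.

\section{Path families in Hecke algebra modules}

Let $\Oh$ be the ring of germs at $\kappa=h$ of holomorphic functions of
$\kappa$, and let $K$ be its field of fractions. Over $\Oh$ and $K$ we put
$q=e^{i\pi/\kappa}$. All our definitions make sense over $\C$, $\Oh$ and $K$.
{\em Reduction} means setting $\kappa=h$. The number $[d]$ is a unit of $\Oh$
unless $h$ divides $d$. Congruences are taken modulo $h$.

Let $H_m$ be the Hecke algebra, with braid generators $T_1,\dots,T_{m-1}$
satisfying $(T_r-q)(T_r+\bq)=0$. The elements $E_r=T_r+\bq$ obey
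\begin{equation}\label{E}
E_rE_{r'}E_r-E_r=E_{r'}E_rE_{r'}-E_{r'}\qquad(r'=r\pm1).
\end{equation}

We read a word $t=(i_1,\dots,i_m)$ in the letters $1,\dots,n$ as a path whose
$r$-th step adds a box to row $i_r$. Its {\em shape} $\nu\in\Z^n$ lists the
final row lengths. The word is {\em standard} if the shapes of all its initial
segments are partitions. Let $c_r$ be the content (column minus row) of the
$r$-th box, and let $d_r=c_{r+1}-c_r$. If $i_r=j$ and $i_{r+1}=i$ are different,
then $d_r$ is the value of $p_{ij}$ before step $r$. The word $s_rt$ is obtained
by exchanging $i_r$ and $i_{r+1}$. The {\em column word} $t_\nu$ fills a
partition $\nu$ column by column from the left, each column from top to bottom.

\begin{definition}
A path family in a right $H_m$-module is a collection of vectors $x_t$, indexed
by the words of length $m$, such that $x_t=0$ for $i_1\ne1$ and
\begin{equation}\label{path}
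\begin{aligned}
x_tT_r&=q\,x_t&&\text{if }i_r=i_{r+1},\\
x_t\bigl([d_r]T_r-q^{d_r}\bigr)&=[d_r-1]\,x_{s_rt}&&\text{if }i_r\ne i_{r+1}.
\end{aligned}
\end{equation}
We denote by $X_\nu$ the module with generators $x_t$, $t$ of shape $\nu$, and
these relations.
\end{definition}

Over $K$, Eqs.(\ref{path}) with $x_t=0$ for nonstandard $t$ are the seminormal
form of the irreducible module $S^\nu$, that is, the form of \cite{W} with a
rescaled basis. In it the Jucys--Murphy elements $L_1=1$, $L_{r+1}=T_rL_rT_r$
act by $x_tL_r=q^{2c_r}x_t$. Over $\C$ one cannot divide by $[d_r]$, and we use
the following rules instead.

\begin{lemma}\label{moves}
For a path family over $\C$:
\begin{enumerate}
\item[{\rm(a)}] if $i_r\ne i_{r+1}$ and $d_r\not\equiv-1$, then
$x_t\in x_{s_rt}(\C+\C T_r)$;
\item[{\rm(b)}] if $i_r\ne i_{r+1}$ and $d_r\equiv-1$, then
$x_tE_r=[2]\,x_{s_rt}$;
\item[{\rm(c)}] if $i_r=i_{r+1}$ and $r'=r\pm1$, then $x_t\in x_tE_{r'}H_m$.
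\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d_r$. Eq.(\ref{path}) for the word $s_rt$ gives
$[d+1]x_t=x_{s_rt}([d]T_r+\bq^d)$, which proves (a). If $d\equiv-1$, then
$(q^d,[d],[d-1])=\pm(\bq,-1,-[2])$, and (\ref{path}) becomes (b). In case (c) we
have $x_tE_r=[2]x_t$, so (\ref{E}) gives
$[2]x_t=x_tE_{r'}([2]E_r-E_rE_{r'}+1)$. Finally $[2]\ne0$, because $h\ge3$.
\end{proof}

We call the passage from $t$ to $s_rt$ in (a) an {\em allowed move}. Since
$n<h$, every exchange with $2\le d_r\le n-1$ is allowed.

\begin{proposition}\label{gen}
For a path family over $\C$ or $\Oh$, one has $x_t=0$ unless $t$ is standard. If
$t$ is standard of shape $\nu$, then $x_t\in x_{t_\nu}H_m$.
\end{proposition}

\begin{proof}
Fixing the last letters of the words gives a path family for a smaller Hecke
algebra. It therefore suffices to show that $X_\nu=x_{t_\nu}H_m$ for a partition
$\nu$, and that $X_\nu=0$ otherwise. By Nakayama's lemma we may work over $\C$.

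We use induction on $m$, the case $m=1$ being clear, and for fixed $m$ induction
on the last letter $i$ of $t$. By the first induction we may assume that
$t=(t_\mu,i)$ for a partition $\mu$. By the second it is enough to show that
$x_t=0$, or that $x_t\in x_{t'}H_m$ for a word $t'$ ending in a letter smaller
than $i$. Let $l$ be the height of the last column of $\mu$. If $i=1$, or if
$i=l+1$ and $\mu_i=\mu_1-1$, then $t$ is a column word. Three cases remain.

{\em Case $1<i<l$.} Here $d_{m-1}=l+1-i$ lies between $2$ and $n-1$. The allowed
move gives a word whose first $m-1$ letters are not standard. Hence $x_t=0$.

{\em Case $1<i=l$.} The word ends in $(l-1,l,l)$. By (c) and (b),
$x_t\in x_{t'}H_m$, where $t'$ ends in $(l,l-1,l)$. The first $m-2$ letters of
$t'$ are not standard, so again $x_t=0$.

{\em Case $i>l$.} Now $d_{m-1}=1-p_{li}$, with $p$ evaluated at $\mu$, and
$p_{li}\ge3$. If $p_{li}\not\equiv2$, an allowed move gives a word ending in
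$l$.

Suppose that $p_{li}\equiv2$. Then $p_{li}\ge h+2$ and $\mu_1-\mu_i\ge4$. The
next to last column of $\mu$ thus has a height $l'$ with $l\le l'<i$, and $t$
ends in $(1,\dots,l',1,\dots,l,i)$. Move the last letter $l'$ of that column to
the right, past the letters $j=1,\dots,\min(l,l'-1)$. These moves are allowed,
because the differences $l'+1-j$ lie between $2$ and $n-1$.

If $l'>l$, the new word ends in $(l',i)$. As $p_{l'i}=p_{li}-(l'-l+1)$ is not
congruent to $2$, one more allowed move gives a word ending in $l'$. If $l'=l$,
the new word ends in $(l,l,i)$ and still has $d_{m-1}\equiv-1$. Then (c) and (b)
lead to the word ending in $(l,i,l)$.
\end{proof}

\section{The Fock module of the zero mode algebra}

Let $U$ be Lusztig's divided power form of $U_q(sl(n))$, with the coproduct for
which $\R$ is an intertwiner and with $e_\alpha$ of weight $\vv\alpha$. Number
the factors of $V^{\otimes m}$ from the right, and let $T_r$ act as $\R$ on the
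factors $r+1$ and $r$.

We first omit the determinant condition. Let $\tF$ be the module defined by
(\ref{aa}) and (\ref{vac}), graded by $\Z^n$. For a word $t$ put
$$a_t=a^{i_m}\cdots a^{i_1}\vac:\ V^{\otimes m}\to\tF .$$
The defining relations say exactly that the maps $a_t$ form a path family. Thus
\begin{equation}\label{XV}
\tF_\nu=X_\nu\otimes_{H_m}V^{\otimes m}.
\end{equation}
In particular $\tF_\nu$ is a $U$-module, and the maps
$a^i:V\otimes\tF_\nu\to\tF_{\nu+\vv i}$ are $U$-linear. By Proposition
\ref{gen}, only partitions $\nu$ occur.

A filling of the boxes of $\nu$ by indices $\alpha$ determines a basis vector of
$V^{\otimes m}$. We call its image under $a_{t_\nu}$ a {\em monomial}. It is
{\em semistandard} if the entries increase strictly down the columns and weakly
along the rows.

\begin{proposition}\label{basis}
The semistandard monomials form a basis of $\tF$ over $\C$ and over $\Oh$. Over
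$K$, the module $\tF_\nu$ is irreducible of highest weight $\nu$.
\end{proposition}

\begin{proof}
We first prove spanning over $\C$, by Garnir's straightening method. Monomials
span by Proposition \ref{gen}. If the boxes $r$ and $r+1$ lie in one column,
then $a_{t_\nu}T_r=-\bq\,a_{t_\nu}$ by Lemma \ref{moves}(b). Hence a monomial
vanishes when a column has a repeated entry. Otherwise it depends on the order
within a column through the factor $(-q)^{\inv}$, the indices being read from
left to right in the operator product.

Take two adjacent columns with entries $\alpha_1<\dots<\alpha_l$ and
$\beta_1<\beta_2<\cdots$, and suppose that $\beta_s<\alpha_s$. Then $l<n$, since
a full column has $\alpha_s=s$. The $l+1$ distinct indices
$\alpha_s,\dots,\alpha_l,\beta_1,\dots,\beta_s$ occupy consecutive tensor
factors. The letters of $t_\nu$ in these positions are $(s,\dots,l,1,\dots,s)$.
Moves with $2\le d_r\le l$ turn them into $(1,\dots,s,s,\dots,l)$, which has two
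equal neighbours. It follows that $a_{t_\nu}$ annihilates every tensor on which
the $T_r$ belonging to these positions act as $-\bq$.

Apply this to the sum, with coefficients $(-q)^{\inv}$, of all arrangements of
our $l+1$ indices. The terms that keep each index in its own column add up to
the original monomial times $\pm[s]!\,[l-s+1]!$ and a power of $q$. This factor
is nonzero. In all other terms the sum of the entries of the left column is
smaller. Induction on the lexicographic order of the column sums proves that the
semistandard monomials span.

By Nakayama's lemma they also span over $\Oh$. Over $K$, the module (\ref{XV})
maps onto $S^\nu\otimes_{H_m}V^{\otimes m}$. This is the irreducible module of
highest weight $\nu$ \cite{J}, whose dimension is the number of semistandard
fillings. So the monomials are independent over $\Oh$, and their reductions form
a basis over $\C$.
\end{proof}

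We shall need (\ref{aa}) in components. For $i\ne j$ and $\alpha\ne\beta$, with
$\pm$ denoting the sign of $\beta-\alpha$, it reads
\begin{gather}
a^j_\beta a^i_\alpha\,[p_{ij}-1]=a^i_\alpha a^j_\beta\,[p_{ij}]
-a^i_\beta a^j_\alpha\,q^{\pm p_{ij}},\label{c1}\\
a^i_\alpha a^j_\alpha=a^j_\alpha a^i_\alpha,\qquad
a^j_\alpha a^j_\beta=q^{\pm1}a^j_\beta a^j_\alpha .\label{c2}
\end{gather}
The first relation (\ref{c2}) arises with each of the factors $[p_{ij}-1]$ and
$[p_{ij}+1]$, one of which is a unit.

\begin{theorem}\label{fock}
One has $\F=\bigoplus_\lambda\F_\lambda$, where $\lambda$ runs over all dominant
weights and $\F_\lambda$ is the dual Weyl module of highest weight $\lambda$.
For every partition $\nu$ representing $\lambda$, the natural map
$\tF_\nu\to\F_\lambda$ is an isomorphism, over $\C$ and over $\Oh$. There are
highest weight vectors $w_\nu\in\tF_\nu$, with nonzero reductions, such that
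\begin{equation}\label{hw}
a^j_j\,w_\nu=\prod_{i<j}[p_{ij}-1]\;w_{\nu+\vv j},
\end{equation}
the product being taken over $i$.
\end{theorem}

\begin{proof}
Over $K$, the operator $Z=\det(a)/D(p)$ on $\tF$ commutes with all $a^i_\alpha$,
by \cite[Proposition 5.2 and Corollary 5.1]{HIOPT}. That computation is
legitimate on $\tF_\nu$. Its only $p$-dependent denominators are the numbers
$[p_{jj'}]$ at $\nu$ and at $\nu+\vv i$. These are nonzero if $\nu+\vv i$ is a
partition, and otherwise both products vanish.

The only standard word of shape $(1^n)$ is $(1,\dots,n)$. Therefore
\begin{equation}\label{col}
a^n_{\alpha_1}\cdots a^1_{\alpha_n}\vac
=\pm\,\varepsilon^{\alpha_1\dots\alpha_n}\prod_{j=1}^n[j-1]!\;Z\vac .
\end{equation}
Up to a unit, $Z$ thus attaches a full column to the left of a monomial. So $Z$
is defined over $\Oh$ and $\C$, and $\det(a)=D(p)Z$ there. Since $D(p)$ is a
unit on the vacuum, imposing (\ref{det}) amounts to setting $Z=1$. This proves
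the statement about $\tF_\nu\to\F_\lambda$.

Over $\Oh$, the monomials exhibit $\tF_\nu$ as the image, in the generic
irreducible module, of the tensor product of the $q$-exterior powers given by
the columns. This image is the dual Weyl module \cite{TT,D}.

Let $i<j$ and let $w$ be a highest weight vector of $\tF_\nu$. Then $a^j_iw=0$,
since $\nu+\vv i$ is not a weight of $\tF_{\nu+\vv j}$. Eq.(\ref{c1}) gives
$[p_{ij}-1]\,a^j_ja^i_iw=[p_{ij}]\,a^i_ia^j_jw$. Working over $K$, divide
$a^{i_m}_{i_m}\cdots a^{i_1}_{i_1}\vac$ by the product of the coefficients
(\ref{hw}) along the standard word $t$. By the last relation the result is
unchanged under exchanges of neighbouring letters that keep $t$ standard. It
thus depends only on the shape, and we call it $w_\nu$. Along $t_\nu$ the
coefficients are the units $[j-1]!$, so $w_\nu$ is a unit multiple of a
semistandard monomial. Hence (\ref{hw}) holds over $\Oh$ and $\C$.
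\end{proof}

\rem{2.1} Everything so far also holds for $q=1$, with germs taken at
$1/\kappa=0$ and congruences replaced by equalities. We write $b^i_A$ for the
zero modes at $q=1$ and $V_\lambda$ for the irreducible $sl(n)$-modules on which
they act.
\medskip

Let ${\cal I}_h$ be the ideal generated by the elements $(a^i_\alpha)^h$,
introduced in \cite{HIOPT}.

\begin{lemma}\label{ideal}
Over $\C$, one has ${\cal I}_h\F=\sum_\alpha(a^1_\alpha)^h\F$. This submodule
has no components with $\lambda_1-\lambda_2<h$.
\end{lemma}

\begin{proof}
It suffices to show that $x^h$, where $x=a^j_\beta$, commutes up to a sign with
every $y=a^i_\alpha$. By (\ref{c2}) we may take $i\ne j$ and $\alpha\ne\beta$.
Put $p=p_{ij}$. By (\ref{c2}), the last term of (\ref{c1}) commutes with $x$. So
$x$ commutes with $xy[p-1]-yx[p]$. Exchanging $(i,\alpha)$ with $(j,\beta)$ in
(\ref{c1}) shows likewise that $x$ commutes with $yx[p+1]-xy[p]$. For
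$S=x^2y-[2]xyx+yx^2$ these two facts read $S[p-1]=0$ and $S[p]=0$. Hence $S=0$.
Induction gives $x^my=[m]xyx^{m-1}-[m-1]yx^m$, and so $x^hy=-yx^h$.
\end{proof}

For $n\ge3$ the quotient $\F/{\cal I}_h\F$ is therefore infinite dimensional.
The finite dimensional Fock space proposed in \cite[Sec.~6]{HIOPT} requires a
further quotient.

\section{The irreducible quotient of the Fock module}

Let $P_k$ be the set of dominant weights with $\lambda_1-\lambda_n\le k$, that
is, with $p_{1n}<h$. These are the integrable weights of level $k$. The set
$P_{k+1}$ contains in addition the dominant weights on the wall $p_{1n}=h$. The
reflection in this wall is
$$\lambda^*=\lambda-(p_{1n}-h)(\vv1-\vv n).$$

We use two consequences of Jantzen's sum formula \cite{APW,JM}, whose terms are
indexed by the pairs $i<j$ and the integers $r$ with $0<rh<p_{ij}$.
\begin{itemize}
\item[(J1)] For $\lambda\in P_{k+1}$ the sum is empty, and $\F_\lambda$ is an
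irreducible $U$-module.
\item[(J2)] Let $\lambda\notin P_{k+1}$ be dominant, and let $\lambda^*$ lie in
the closed alcove $p_{i\,i+1}\ge0$, $p_{1n}\le h$. Then the sum has one term.
The composition factors of $\F_\lambda$ are the irreducible module of highest
weight $\lambda$ and, if $\lambda^*$ is dominant, one copy of $\F_{\lambda^*}$.
\end{itemize}

As $\F_0=\C\vac$ generates $\F$, there is a unique maximal proper submodule
$\cal N$ of $\F$ for the zero mode algebra. It consists of the vectors from
which the vacuum cannot be reached. It is $U$-stable, because the $a^i$ are
$U$-linear, and it contains ${\cal I}_h\F$. Put ${\cal L}=\F/{\cal N}$.

\begin{theorem}\label{irr}
The nonzero components of $\cal L$ are the $U$-modules
$${\cal L}_\lambda\simeq\F_\lambda\quad(\lambda\in P_{k+1}),\qquad
{\cal L}_{\lambda^*}\simeq\F_\lambda\quad(\lambda\in P_k).$$
In particular,
$\dim{\cal L}=\sum_{\lambda\in P_{k+1}}\dim V_\lambda+\sum_{\lambda\in P_k}\dim V_\lambda$.
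\end{theorem}

\begin{proof}
Define ${\cal N}'_\lambda$ to be $0$ for $\lambda\in P_{k+1}$, to be
$Uw_\lambda$ for $\lambda^*\in P_k$, and to be $\F_\lambda$ otherwise. We claim
that ${\cal N}'$ is a submodule. Let $\mu=\lambda+\vv i$. We must show that
\begin{equation}\label{map}
a^i:\ V\otimes{\cal N}'_\lambda\longrightarrow\F_\mu/{\cal N}'_\mu
\end{equation}
vanishes. We may assume that $\lambda\notin P_{k+1}$ is dominant, and that
$\mu\in P_{k+1}$ or $\mu^*\in P_k$.

If $\mu\in P_{k+1}$, then $i=n$, $p_{1n}(\lambda)=h+1$ and $\lambda^*=\mu-\vv1$.
If $\mu^*\in P_k$, then $\lambda^*=\mu^*-\vv{j}$ for some $j$. In both cases
(J2) applies and shows that ${\cal N}'_\lambda=Uw_\lambda$. The source of
(\ref{map}) is then generated over $U$ by $e_n\otimes w_\lambda$, the product of
a lowest and a highest weight vector. In the first case its image is
$a^n_nw_\lambda$, which vanishes by (\ref{hw}) because $[p_{1n}-1]=0$. In the
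second case the target is $0$ or $\F_{\mu^*}$, by (J2). This module does not
have the weight $\lambda+\vv n$, since $\lambda_1-\lambda_n-1>k$. The claim
follows, and so ${\cal N}'\subset\cal N$.

Each $\F_\lambda/{\cal N}'_\lambda$ is zero or irreducible. It remains to show
that the components listed in the theorem are nonzero.

Let $\lambda\in P_{k+1}$. Complete its diagram to a rectangle with $n$ rows by
adding boxes to the rows $2,\dots,n$. Every factor in (\ref{hw}) met on the way
has $2\le p_{ij}\le h$. So the vacuum is reached from $w_\lambda$, and
${\cal N}_\lambda=0$.

Let $\lambda\in P_k$, put $d=h-p_{1n}$, and let $\mu=\lambda-d\vv n$. The vector
$x=(a^1_n)^dw_\mu$ lies in $\F_{\lambda^*}$. By (\ref{c2}) and (\ref{hw}),
$$(a^n_n)^dx=(a^1_n)^d(a^n_n)^dw_\mu=c\,(a^1_n)^dw_\lambda,\qquad c\ne0 .$$
The right hand side is a nonzero multiple of a semistandard monomial of shape
$\lambda+d\vv1\in P_{k+1}$. It is not in $\cal N$, and hence neither is $x$.
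\end{proof}

\rem{3.1} For $n=2$ the dimension is $h^2$, that of the known restricted Fock
space \cite{FHT1,HF1}. For $n=3$ it is $(h^5-h)/30$.

\section{The $Q$-algebra: diagonality and the fusion ring}

The zero modes of the right sector obey the same relations as those of the left
sector \cite{HF1}. The two-dimensional zero modes are thus
$$Q^i_j=\sum_\alpha a^i_\alpha\otimes a^j_\alpha ,$$
acting on $\F\otimes\F$. Let $\F^Q$ be the subspace which they generate from the
vacuum $\vac\otimes\vac$, again written $\vac$.

\begin{theorem}\label{Q}
\begin{enumerate}
\item[{\rm(a)}] Every monomial in the $Q^i_j$ which has a factor with $i\ne j$
annihilates the vacuum.
\item[{\rm(b)}] The space $\F^Q$ has a basis
$|\lambda\rangle\in\F_\lambda\otimes\F_\lambda$, indexed by all dominant
weights, in which
\begin{equation}\label{Qact}
Q^j_j\,|\lambda\rangle=\prod_{i<j}[p_{ij}][p_{ij}-1]\;|\lambda+\vv j\rangle .
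\end{equation}
\item[{\rm(c)}] The vectors $|\lambda\rangle$ with $\lambda\notin P_k$ span the
unique maximal proper submodule of $\F^Q$. The quotient $\F^{\rm phys}$ has one
state for each integrable weight.
\end{enumerate}
\end{theorem}

\begin{proof}
We start in $\tF\otimes\tF$ over $K$. For maps $x,y:V^{\otimes m}\to\tF$ put
$x\cdot y=\sum x(e)\otimes y(e)$, where $e$ runs over the product basis. The
$Q$-monomial with upper word $t$ and lower word $s$ sends the vacuum to
$a_t\cdot a_s$. The matrices $T_r$ and $L_r$ are symmetric, so they can be moved
across the dot. Different standard words have different sequences of contents,
hence different eigenvalues of some $L_r$. Therefore $a_t\cdot a_s=0$ for
$t\ne s$. By Proposition \ref{basis}, $\tF\otimes\tF$ is free over $\Oh$. So the
identity holds over $\Oh$ and after reduction. This proves (a).

Let $t$ and $s=s_rt\ne t$ be standard. The identity
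$a_tT_r\cdot a_s=a_t\cdot a_sT_r$ and (\ref{path}) give
$$[d_r-1]\;a_s\cdot a_s=[d_r+1]\;a_t\cdot a_t ,\qquad d_r=d_r(t).$$
Consequently $a_t\cdot a_t$, divided by the product of the coefficients
(\ref{Qact}) along $t$, depends only on the shape $\nu$. Call it $|\nu\rangle$.
Along $t_\nu$ the coefficients are the units $[j]![j-1]!$, so $|\nu\rangle$ is
defined over $\Oh$.

Consider the component of $a_{t_\nu}\cdot a_{t_\nu}$ of $U$-weight $\nu$ in the
first factor. It comes from the fillings in which each column of height $l$ is a
permutation of $1,\dots,l$. Such a column contributes
$\sum q^{2\inv}=q^{l(l-1)/2}[l]!$. The component is thus a unit multiple of
$w_\nu\otimes w_\nu$, and $|\nu\rangle$ has nonzero reduction. By (\ref{col}),
$$Q^n_n\cdots Q^1_1\vac=[n]!\prod_{j=1}^n\bigl([j-1]!\bigr)^2\,(Z\otimes Z)\vac .$$
The coefficient equals $\prod_j[j]![j-1]!$. Hence
$(Z\otimes Z)|\nu\rangle=|\nu+(1^n)\rangle$, and the vectors descend to
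$\F\otimes\F$. This proves (b).

A step can enter $P_k$ from outside only if $j=n$ and $p_{1n}=h$, and then the
coefficient (\ref{Qact}) vanishes. For a step within $P_k$ the coefficient is
positive. Such steps lead from $0$ to any weight of $P_k$ and back, which proves
(c).
\end{proof}

\rem{4.1} The quotient in (c) is the quotient by null vectors. Declare the
$|\lambda\rangle$ orthogonal, with squared norms
$\prod_{i<j}[p_{ij}]!\,[p_{ij}-1]!$, the product running over all pairs. These
numbers are positive on $P_k$ and zero elsewhere. By (\ref{Qact}), $Q^j_j$ is
adjoint to the operator
$|\lambda\rangle\mapsto\prod_{i>j}[p_{ji}][p_{ji}-1]\,|\lambda-\vv j\rangle$.
This is the cofactor of $Q^j_j$: multiplied by $\prod[p_{ab}][p_{ab}-1]$, over
the pairs $a<b$ not containing $j$, it equals $Q^1_1\cdots Q^n_n$ with $Q^j_j$
omitted. For $n=2$ this is the scalar product of \cite{FHT1,HF1}.
\medskip

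On $\F^{\rm phys}$ let $Y_j$ send $|\lambda\rangle$ to $|\lambda+\vv j\rangle$
if $\lambda+\vv j\in P_k$, and to zero otherwise. By (\ref{Qact}), $Y_j$ is
$Q^j_j$ times a function of $p$. For a proper subset $I\subset\Z/n\Z$ let $Y_I$
be the product of the $Y_j$, $j\in I$, in which $Y_{j-1}$ acts before $Y_j$.

\begin{corollary}\label{fusion}
For $0<r<n$, the operator $\sum_{|I|=r}Y_I$ is the matrix of level $k$ fusion
with $\Lambda^rV$. These operators generate the fusion ring, and $\F^{\rm phys}$
is its regular representation.
\end{corollary}

\begin{proof}
Use the affine labels $m_j=\lambda_j-\lambda_{j+1}$ and
$m_0=m_n=k-\lambda_1+\lambda_n$. The operator $Y_j$ moves one unit from
$m_{j-1}$ to $m_j$. So $Y_I$ adds $\sum_{j\in I}\vv j$ to $\lambda$ if the
result lies in $P_k$, and gives zero otherwise. This is the Pieri rule of the
fusion ring \cite{GW}, which is generated by the $\Lambda^rV$.
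\end{proof}

The $Y_j$ are the hopping operators through which Korff and Stroppel \cite{KS}
described the fusion ring. Their relation to the $Q$-algebra was asked for in
\cite{HF1}.

\rem{4.2} Theorem \ref{Q}(a) passes to the restricted module
$(\F/{\cal I}_h\F)^{\otimes2}$ used in \cite{HF1}. There $(Q^1_1)^h=0$, by the
$q$-binomial formula. Together with Lemma \ref{ideal}, this shows that
$|\lambda\rangle$ survives exactly when $\lambda_1-\lambda_2<h$. The physical
quotient is unchanged. For $n\ge3$ this contradicts the finite basis announced
in \cite{HF2}. That statement requires $Q^1_1Q^2_2(Q^1_1)^{h-2}\vac$ to vanish,
which is reported there for $n=3$ and small $k$ and left open in general. By
(\ref{Qact}) this vector is $[2]\,|(h-1,1,0,\dots,0)\rangle$, and it is not
zero.

\section{Application to the chiral field at integer level}

We recall the standard facts about generic level \cite{TK,EFK}. Let $M_\lambda$
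be the module of level $\kappa-n$ over $\widehat{sl}(n)$ induced from
$V_\lambda$. Over $K$ it is absolutely irreducible. Denote its lowest conformal
weight by $\Delta_\lambda$, and put $\Delta=\Delta_{\vv1}$. There is a unique
vertex operator $\varphi^j(z)=(\varphi^j_A(z))$ from $M_\lambda$ to
$M_{\lambda+\vv j}$ which is primary of type $V$ and has the component
$b^j_A\,z^{\Delta_{\lambda+\vv j}-\Delta_\lambda-\Delta}$ between the lowest
levels. Matrix elements of products of these operators between lowest levels
converge for $|z_m|>\dots>|z_1|>0$. They are Frobenius solutions of KZ
equations, meromorphic in $\kappa$. All other matrix elements are combinations
of them whose coefficients are Laurent polynomials in the $z_r$.

We define the braiding $B_r$ on the chamber $z_m>\dots>z_1>0$ as follows.
Exchange $z_r$ and $z_{r+1}$ along a path on which $z_{r+1}-z_r$ acquires the
factor $e^{i\pi}$, exchange the corresponding indices $A$, and multiply by
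$q^{1/n}$. Put $\varphi_t=\varphi^{i_m}(z_m)\cdots\varphi^{i_1}(z_1)$. The
Appendix shows that $B_r\varphi_t=q\varphi_t$ if $i_r=i_{r+1}$, and that
otherwise
\begin{equation}\label{braid}
B_r\varphi_t=\frac{q^d}{[d]}\,\varphi_t+\frac{d-1}{d}\,C(-d)\,\varphi_{s_rt},
\qquad
C(d)=\frac{\Gamma(1+\frac d\kappa)^2}
{\Gamma(1+\frac{d+1}\kappa)\,\Gamma(1+\frac{d-1}\kappa)}\,.
\end{equation}
Here $t$ is a path of dominant weights, and $d$ is the value of $p_{i_{r+1}i_r}$
before step $r$. Normalize the vertex operators by
\begin{equation}\label{norm}
u^j(z)=\varphi^j(z)\prod_{i<j}f(p_{ij}),\qquad
f(p)=\frac{\Gamma(1+\frac p\kappa)\,\Gamma(1-\frac{p-1}\kappa)}{p\,(p-1)}\,.
\end{equation}
The reflection formula for the Gamma function gives
$$\frac{d-1}{d}\,C(-d)\,\frac{f(d)}{f(d+1)}=\frac{[d+1]}{[d]},\qquad
\frac{d^2-1}{d^2}\,C(d)\,C(-d)=\frac{[d-1][d+1]}{[d]^2}\,.$$
Therefore the products $u_t$ satisfy
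\begin{equation}\label{braidu}
B_ru_t=\frac{q^d}{[d]}\,u_t+\frac{[d+1]}{[d]}\,u_{s_rt}.
\end{equation}
This matrix is the transpose of the one in (\ref{path}). Hence the field
$g_{A\alpha}(z)=\sum_ju^j_A(z)\otimes a^j_\alpha$, acting on the $K$-space
$\Hs_K=\bigoplus_\lambda M_\lambda\otimes\F_\lambda$, obeys
\begin{equation}\label{exch}
B_r\bigl(g(z_m)\cdots g(z_1)\bigr)=g(z_m)\cdots g(z_1)\,T_r ,
\end{equation}
where $T_r$ is the constant matrix $\R$ acting on the Greek indices.

The individual terms of $g(z)$ have poles at $\kappa=h$. We first show that the
poles cancel in the vacuum correlation functions
\begin{equation}\label{W}
W_m=\cav g(z_m)\cdots g(z_1)\vac=\sum_t\cav u_t\vac\;\cav a_t .
\end{equation}
These vanish unless $m=nN$, and then $t$ runs over the standard words of shape
$(N^n)$. Let $t_0$ be the column word of this shape.

Let $\Sol$ be the free $\Oh$-module of solutions, holomorphic at $\kappa=h$, of
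the KZ equation with values in the $sl(n)$-invariant functionals on
$V^{\otimes m}$. The functions $\cav\varphi_t\vac$ form a basis of
$\Sol\otimes K$. Let $\varphi_t^*$ be the dual basis. The operators $B_r$ make
$\Sol$ a left $H_m$-module, and its dual $\Sol^*$ a right one.

\begin{lemma}\label{cyclic}
The functional $\ell=\varphi^*_{t_0}$ belongs to $\Sol^*$, and
$\Sol^*=\ell H_m$.
\end{lemma}

\begin{proof}
On the curve $z_r=\tau^{m-r}$ the KZ equation becomes
$\kappa\tau\,\psi'=\psi\,(A+O(\tau))$. The matrix $A$ is diagonal in the basis
$\cav b_t$, which does not depend on $\kappa$. Up to a common constant its
eigenvalues are $\sum_{r<m}(c_1+\dots+c_r)$.

Among the partitions of $r$ with at most $n$ rows, the one formed by the first
$r$ boxes of $t_0$ has strictly the smallest sum of contents. So the least
eigenvalue $A_0$ belongs to $t_0$ alone. By Gronwall's inequality,
$\tau^{-A_0/\kappa}\psi$ stays bounded as $\tau\to0^+$, uniformly for $\kappa$
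near $h$. Its $t_0$-coordinate then has bounded derivative in $\tau$, and so
converges uniformly. For $\kappa\ne h$ the limit is $\ell(\psi)$. Thus
$\ell(\psi)\in\Oh$ for all $\psi\in\Sol$.

If $d=d_r(t)\ge2$, then (\ref{braid}) gives
$$\varphi_t^*\,T_r=\frac{q^d}{[d]}\,\varphi_t^*
+\frac{d+1}{d}\,C(d)\,\varphi^*_{s_rt}.$$
The second coefficient is a unit of $\Oh$, because $d$ and $h$ are positive. Let
$|t|$ count the pairs of boxes which $t$ and $t_0$ add in opposite orders. Any
exchange changes $|t|$ by one. Every standard $t$ is reached from $t_0$ by $|t|$
exchanges, each with $d_r\ge2$. So $\ell H_m$ contains elements
$$\ell_t=({\rm unit})\,\varphi_t^*+\sum_{|s|<|t|}\gamma_{ts}\,\varphi_s^*,
\qquad\gamma_{ts}\in K .$$
The matrix pairing the $\ell_t$ with the solutions $\cav\varphi_s\vac$ is
triangular, and its determinant is a unit.

The determinant of these solutions satisfies the trace of the KZ equation.
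Comparing leading terms shows that it equals
$\prod_{r<r'}(z_{r'}-z_r)^{c/\kappa}$, for a constant $c$, times a nonzero
number independent of $\kappa$. At a fixed point $z$ this is a unit as well.
Hence the matrix pairing the $\ell_t$ with an $\Oh$-basis of $\Sol$ has entries
in $\Oh$ and unit determinant. So the $\ell_t$ form a basis of $\Sol^*$.
\end{proof}

This lemma is a normalized form of the description of the monodromy by Specht
modules \cite{GGOR}. The normalization is what we need next.

\begin{proposition}\label{reg}
All the functions $W_m$ are holomorphic at $\kappa=h$.
\end{proposition}

\begin{proof}
Let $\delta_t$ be the basis dual to $\cav u_t\vac$, and put $\delta_t=0$ for all
other words. By (\ref{braidu}) this is a path family. The factors (\ref{norm})
along $t_0$ have $2\le p_{ij}\le n$ and are units. So $\delta_{t_0}$ is a unit
multiple of $\ell$.

The $K$-linear map $\omega:\delta_t\mapsto\cav a_t$ commutes with $H_m$, since
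both sides are path families. It sends $\delta_{t_0}$ to a functional on
$V^{\otimes m}$ with values in $\Oh$. By Lemma \ref{cyclic} the same is true of
every $\delta\in\Sol^*$. But $\omega(\delta)(e)=\delta(W_m(e))$ by (\ref{W}).
Hence $W_m(e)\in\Sol$ for every basis vector $e$ of $V^{\otimes m}$.
\end{proof}

To pass to operators we group the terms of the series. Consider a series in
monomials $\prod z_r^{\sigma_r(\kappa)}$. A {\em block} of it is the sum of all
terms whose exponents take prescribed values at $\kappa=h$.

\begin{lemma}\label{blocks}
A matrix element of $g(z_m)\cdots g(z_1)$ over $K$ is holomorphic at $\kappa=h$
if and only if all its blocks are. In this case the series of blocks converges
to it for $|z_m|>\dots>|z_1|>0$, also at $\kappa=h$.
\end{lemma}

\begin{proof}
Put $y_r=z_r/z_{r+1}$ for $r<m$, and $y_m=z_m$. The monodromies of the relevant
KZ equation around the divisors $y_r=0$ commute and are holomorphic in $\kappa$.
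Near $h$ they have commuting holomorphic logarithms $2\pi iN_r(\kappa)$. A
holomorphic fundamental solution then has the form
$\Psi(y,\kappa)\prod y_r^{N_r(\kappa)}$, with $\Psi$ single valued and
holomorphic. Expand $\Psi$ in a Laurent series in $y$. Split the second factor
by the holomorphic spectral projectors onto the groups of eigenvalues that merge
at $\kappa=h$. This shows that the blocks of a holomorphic solution are
holomorphic, and that their sum converges locally uniformly in $(y,\kappa)$.

The same therefore holds for any matrix element multiplied by a suitable power
of $\kappa-h$. The expansion of the matrix element in powers of $\kappa-h$ can
thus be taken block by block. Each coefficient is a convergent series in powers
of the $y_r$ and boundedly many powers of their logarithms. Such a series
vanishes only if all its terms do, and both assertions follow.
\end{proof}

Assign to a vector of $M_\lambda$ the value $E$ of its conformal weight at
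$\kappa=h$. This splits $\Hs_K$ into finite dimensional subspaces $\Hs_K[E]$.

\begin{theorem}\label{field}
For all $n\ge2$ and $k\ge1$ there is a graded complex vector space
$\Hs=\bigoplus_E\Hs[E]$, with commuting actions of $\widehat{sl}(n)$ at level
$k$ and of $U$, and a field $g_{A\alpha}(z)$ on it with the following
properties.
\begin{enumerate}
\item[{\rm(a)}] $\dim\Hs[E]=\sum_\lambda\dim M_\lambda[E]\,\dim\F_\lambda$,
summed over all dominant weights. The space $\Hs[0]$ is spanned by a vacuum
vector, invariant under $U$ and $sl(n)$.
\item[{\rm(b)}] The field is primary of type $V$ for the currents in the index
$A$, and $U$-covariant in the index $\alpha$. Its component from $\Hs[E]$ to
$\Hs[E']$ is $z^{E'-E-\Delta}$ times a polynomial in $\log z$.
\item[{\rm(c)}] All matrix elements of $g(z_m)\cdots g(z_1)$ converge for
$|z_m|>\dots>|z_1|>0$. They continue analytically and satisfy the exchange
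relations (\ref{exch}).
\item[{\rm(d)}] The vacuum correlation functions are the values of the $W_m$ at
$\kappa=h$.
\end{enumerate}
\end{theorem}

\begin{proof}
For fixed $z>0$, the component of $g_{A\alpha}(z)$ from $\Hs_K[E]$ to
$\Hs_K[E']$ is a $K$-linear map. Let $\cal B$ be the $\Oh$-algebra generated by
all these maps, for all $z>0$, together with the modes of the currents and with
$U$. Put $\Hs_\Oh={\cal B}\vac$.

We claim that $\cav{\cal B}\vac\subset\Oh$. The commutation relations of the
currents and of $U$ with the components of $g$ have coefficients in $\Oh$.
Moving these generators to the two vacua leaves an $\Oh$-linear combination of
values of blocks of the $W_m$. They lie in $\Oh$ by Proposition \ref{reg} and
Lemma \ref{blocks}.

The summands $M_\lambda\otimes\F_\lambda$ are irreducible and pairwise
inequivalent for the currents and $U$. The field connects $\lambda$ to every
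dominant $\lambda+\vv j$. Hence $\Hs_K$ is irreducible under
${\cal B}\otimes K$. It follows that $\Hs_\Oh[E]$ spans $\Hs_K[E]$. It also
follows that finitely many functionals $\cav x$, $x\in\cal B$, separate the
points of $\Hs_K[E]$. By the claim, they embed $\Hs_\Oh[E]$ in a free
$\Oh$-module of finite rank. So $\Hs_\Oh[E]$ is free of rank $\dim\Hs_K[E]$.

Define $\Hs$ as the reduction of $\Hs_\Oh$. It inherits the actions and the
covariance of the field, and (a) and (d) hold. In bases of $\Hs_\Oh$, an entry
of a component of $g(z)$ is a finite sum $\sum c_\sigma z^{\sigma(\kappa)}$,
where $c_\sigma\in K$ and all $\sigma(h)$ equal $E'-E-\Delta(h)$. By
construction the sum has no pole at $\kappa=h$. Expanding it in $\kappa-h$ gives
(b).

In these bases every block of a matrix element of a product of fields is a
finite sum of products of such entries, and so is holomorphic at $\kappa=h$.
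Lemma \ref{blocks} gives convergence. The polar part in $\kappa$ of the matrix
element vanishes on an open set of $z$, and hence after any analytic
continuation. We can therefore put $\kappa=h$ in (\ref{exch}), which proves (c).
\end{proof}

\rem{5.1} The lattice $\Hs_\Oh$ need not split along the sectors $\lambda$. This
is how the poles of (\ref{g}) turn into logarithms. We do not determine here the
indecomposable summands of $\Hs$ under the current algebra.

\section{Correlation functions of the two-dimensional field}

From now on $\kappa=h$, and $\Sol$ denotes the reduction of the module of
solutions. On $\Hs\otimes\Hs$ define
\begin{equation}\label{G}
G_{AB}(z,\bar z)=\sum_\alpha g_{A\alpha}(z)\otimes g_{B\alpha}(\bar z).
\end{equation}
When two points are exchanged, their complex conjugates turn in the opposite
sense. By (\ref{exch}), the Greek indices are then acted on by
$\R\otimes\R^{-1}$. This preserves their contraction, because $\R$ is symmetric.
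So $G$ is a local field. Its vacuum correlation functions
$G_m=\sum_eW_m(e)(z)\otimes W_m(e)(\bar z)$ are single valued and symmetric.

We recall how the unitary model is described \cite{KZ,TK,TUY}. For $m=nN$, let
$\Pi$ be the set of standard words of shape $(N^n)$ whose paths stay in $P_k$.
It contains $t_0$. The conformal blocks of the integrable modules form a braid
invariant subspace ${\cal C}\subset\Sol$ of dimension $|\Pi|$. The correlation
functions of the fundamental field of the diagonal model are the braid invariant
elements of ${\cal C}\otimes\overline{\cal C}$, normalized by the cluster
property.

\begin{theorem}\label{phys}
There is a basis $\psi_t$, $t\in\Pi$, of the space of conformal blocks such that
\begin{equation}\label{Gm}
G_m=\sum_{t\in\Pi}\cav Q^{i_m}_{i_m}\cdots Q^{i_1}_{i_1}\vac\;
\psi_t(z)\otimes\overline{\psi_t(z)}\,,
\end{equation}
and all the coefficients are positive. After multiplication of $G$ by a
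constant, the $G_m$ are the correlation functions of the unitary diagonal
$SU(n)$ WZNW model of level $k$.
\end{theorem}

\begin{proof}
View $G_m$ as the symmetric bilinear form
$(x,y)=\sum_ex(W_m(e))\,y(W_m(e))$ on $\Sol^*$. The $T_r$ are self-adjoint for
it. By Proposition \ref{gen} and Lemma \ref{cyclic}, all the $\delta_t$ are
regular at $\kappa=h$. By Theorem \ref{Q} they are pairwise orthogonal, and
$(\delta_t,\delta_t)=\cav Q^{i_m}_{i_m}\cdots Q^{i_1}_{i_1}\vac$ is positive for
$t\in\Pi$. So the form has rank at least $|\Pi|$.

We now use the argument of James's submodule theorem \cite{Ja}. Let $J\in H_m$
be the product of the $N$ antisymmetrizers belonging to the columns of $t_0$.
Since $[n]!\ne0$, it is a self-adjoint idempotent, defined over $\Oh$. It has
rank one on the generic module $S^{(N^n)}$, hence on $\Sol^*$, and
$\ell J=\ell$. Let $X$ be a proper submodule of $\Sol^*$. It does not contain
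the generator $\ell$, so $XJ=0$ and $(X,\ell)=(XJ,\ell)=0$. Therefore
$(X,\ell H_m)=0$, and $X$ lies in the radical of the form.

Apply this to the annihilator of $\cal C$, which has codimension $|\Pi|$. By the
bound on the rank, it equals the radical. Thus $G_m\in{\cal C}\otimes\cal C$,
and $\cal C$ is the unique irreducible submodule of $\Sol$. The $\delta_t$ with
$t\in\Pi$ restrict to an orthogonal basis of ${\cal C}^*$. Let $\psi_t$ be the
dual basis.

Complex conjugation of solutions on the real chamber turns each $B_r$ into its
inverse, and so preserves $\cal C$. The functionals $\delta_t$ are real, since
$\cav u_t\vac$ is real there for real $\kappa$. Hence
$\psi_t(\bar z)=\overline{\psi_t(z)}$, and (\ref{Gm}) follows.

As $\cal C$ is irreducible, Schur's lemma shows that $G_m$ is proportional to
the correlation function of the unitary model. Let the points approach the
origin in $N$ successive groups of $n$. The leading coefficient of $G_m$ in this
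limit is $(\ell,\ell)$. It is the product, along $t_0$, of the factors
(\ref{Qact}) and the squares of the factors (\ref{norm}). So it is the $N$-th
power of its value for $m=n$. The cluster property imposes the same rule in the
unitary model. Rescaling $G$ so that the $n$-point functions agree therefore
makes all the correlation functions agree.
\end{proof}

\section*{Appendix. Braiding of two vertex operators}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Formula (\ref{braid}) is a standard computation \cite{TK,CL}. We include it
because Lemma \ref{cyclic} depends on the signs in the arguments of the Gamma
functions. By covariance under the currents, it suffices to consider two
operators between lowest levels. Let $t=(j,i)$, $s=(i,j)$, $d=p_{ij}$ and
$\eta=1/\kappa$. Let $P$ be the permutation of $V\otimes V$.

The KZ equation has the residue $\eta(P-1/n)$ at $z_1=z_2$. We remove the factor
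$(z_2-z_1)^{-\eta/n}$, whose phase is cancelled by the factor $q^{1/n}$ in the
definition of $B$. If $i=j$, or if the path $s$ leaves the dominant weights,
then $P$ acts as $1$ or $-1$, respectively. In these cases $B$ acts as $q$ or
$-\bq$, as claimed. Otherwise (\ref{aa}) at $q=1$ gives
$$b_tP=\frac1d\,b_t+\sigma\,b_s,\qquad b_sP=-\frac1d\,b_s+\sigma'\,b_t,\qquad
\sigma=\frac{d-1}d,\quad\sigma'=\frac{d+1}d .$$

After removing also a power of $z_1z_2$, the matrix element of $\varphi_t$
becomes $z_2^{\eta d}(f_tb_t+f_sb_s)$. Here $f_t$ and $f_s$ are power series in
$x=z_1/z_2$, with $f_t(0)=1$ and $f_s(0)=0$, and
$$f_t'=\eta\,\frac{f_t/d+\sigma'f_s}{x-1},\qquad
f_s'=\frac{\eta d}{x}\,f_s+\eta\,\frac{\sigma f_t-f_s/d}{x-1}\,.$$
In the same normalization $\varphi_s$ begins with $z_2^{\eta d}x^{\eta d}b_s$.
Eliminating $f_t$ gives
\begin{equation}
f_s=-\frac{\eta\sigma}{1-\eta d}\;x(1-x)^\eta\,
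{}_2F_1(1+\eta,\,1+\eta-\eta d;\,2-\eta d;\,x).
\end{equation}

Under the exchange, $x$ moves to $1/x$ through the lower half-plane, and
$z_2^{\eta d}$ becomes $z_2^{\eta d}x^{\eta d}$. By Gauss's connection formula
at infinity, the coefficient of $z_2^{\eta d}b_s$ in the continued function is
\begin{equation}\label{cont}
\sigma\,\frac{q^d}{[d]}\,\bigl(1+O(x)\bigr)
-\frac\sigma d\,C(-d)\,x^{\eta d}\,\bigl(1+O(x)\bigr).
\end{equation}
If $B\varphi_t=\beta\varphi_t+\beta'\varphi_s$, the continued function is
$(\beta\varphi_t+\beta'\varphi_s)P$. The corresponding leading terms are
$\beta\sigma$ and $-\beta'x^{\eta d}/d$. Comparison with (\ref{cont}) gives
$\beta=q^d/[d]$ and $\beta'=\sigma\,C(-d)$, which is (\ref{braid}).

\end{document}
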